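\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eL}{e^{\mathrm{Lenz}}_d}

\begin{document}

\title{Validity and breakdown of the Lenz formula for hard-sphere bosons in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to factors polynomial in the dimension $d$, the range of densities in which the ground state energy of the hard-sphere Bose gas is given by the Lenz formula. The formula holds, uniformly in $d\geq 3$, as soon as the packing fraction is small compared to $2^{-d}$. The known lower bound requires a packing fraction smaller than this by a factor $\ee^{-cd\ln d}$. In the other direction, we show that in infinitely many dimensions the formula fails at packing fraction $d\,2^{-d}$. The proof of our lower bound uses no localization to boxes. It reduces the many-body problem to two-body problems through the chain rule for the Fisher information.
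\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

\subsection{Background and summary}

In 1929 Lenz \cite{Lenz} predicted that a three-dimensional gas of bosonic hard spheres with diameter $a$ and low density $\varrho$ has ground state energy $4\pi a\varrho$ per particle. Dyson \cite{Dyson} proved the upper bound in 1957, and Lieb and Yngvason \cite{LY} proved the lower bound in 1998. The next term in the expansion is now also known for hard spheres, by the lower bound in \cite{FS} and the upper bound in \cite{BBCOS}. We refer to \cite{LSSY} for an introduction. Aaen \cite{Aaen} extended the theorems of Dyson and of Lieb and Yngvason to each fixed dimension $d\geq 3$. All these results concern the limit $\varrho\to0$, in which typical distances between particles are much larger than $a$.

There is a second limit in which two-body collisions are expected to determine the equation of state, namely $d\to\infty$. For classical hard spheres, Frisch, Rivier and Wyler \cite{FRW} and Frisch and Percus \cite{FP} argued that the virial series then terminates after its second term. This is thought to remain true at packing fractions of order $2^{-d}$ and above, where a typical sphere almost touches its nearest neighbor. It is the basis of the mean-field theory of structural glasses \cite{PZ}. Uniqueness and analyticity for the classical fluid, in an exponentially large range of activities, were recently proved in \cite{GJMPPS}.

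Much less is known about quantum hard spheres. Winer, Baldwin, Barney, Galitski and Swingle \cite{Winer} studied them as $d\to\infty$ by means of a truncated virial expansion and the replica method. Their analysis is not rigorous and does not reach zero temperature. The lower bound in \cite{Aaen}, which is the closest rigorous result we know, applies only at packing fractions superexponentially smaller than $2^{-d}$. This leaves open how dilute a Bose gas has to be for the Lenz formula to hold in high dimensions.

We answer this question up to factors polynomial in $d$. The relevant parameter is $Y$, the packing fraction multiplied by $2^d$. The Lenz formula holds as $Y\to0$, uniformly in the dimension. It is wrong by an unbounded factor at $Y=d$ in infinitely many dimensions, and at $Y=d^2$ in all large dimensions. We also show that its validity for every fixed $Y$ would determine the exponential rate of the optimal sphere packing density.

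\subsection{The model}

Let $d\geq3$ and let $\Lambda=\R^d/L\Z^d$ be the torus of volume $V=L^d$. We choose units in which the spheres have diameter $1$ and the kinetic energy operator is $-\Delta$. The configuration space of $N$ spheres is
\[
\Omega_N=\{(x_1,\dots,x_N)\in\Lambda^N : |x_i-x_j|>1 \text{ for } i\neq j\},
\]
where $|x-z|$ is the distance on the torus. The ground state energy is
\begin{equation}
E(N,L)=\inf\Big\{\sum_{i=1}^N\int|\nabla_i\Psi|^2 : \Psi\in C_c^\infty(\Omega_N) \text{ symmetric},\ \|\Psi\|_2=1\Big\}.
\end{equation}

\subsubsection*{The reduced density and the thermodynamic limit}

Let $v_d$ be the volume of the unit ball in $\R^d$, and let $\varrho=N/V$. The reduced density is
\begin{equation}
Y=\varrho\, v_d .
\end{equation}
The spheres cover a fraction $2^{-d}Y$ of space. We denote by $e_d(Y)$ the limit of $E(N,L)/N$ as $N,L\to\infty$ at fixed $Y$ and $d$. The existence of this limit plays no role below, since our lower bounds hold for the $\liminf$ and our upper bounds for the $\limsup$.

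\subsubsection*{The Lenz formula}

The zero-energy scattering solution is $1-|x|^{2-d}$, and its Dirichlet integral over $|x|>1$ equals $d(d-2)v_d$. The Lenz energy is this number times the density,
\begin{equation}
\eL(Y)=d(d-2)\,Y .
\end{equation}
For $d=3$ it equals $4\pi\varrho$.

\subsection{Notation}

The letters $C$ and $c$ stand for positive absolute constants that may change from line to line. In particular, they never depend on $d$. By $d_0$ we denote a sufficiently large absolute constant. Functions on $\Lambda$ are identified with periodic functions on $\R^d$, and $B(x,1)$ is the unit ball around $x$. For a smooth probability density $\nu\geq0$ on $\Lambda$ we write
\begin{equation}
\nu(A)=\int_A\nu \qquad\text{and}\qquad I(\nu)=\int_\Lambda|\nabla\sqrt\nu|^2 .
\end{equation}
Up to a factor $4$, $I(\nu)$ is the Fisher information of $\nu$. We recall that the square root of a smooth nonnegative function on a torus is Lipschitz continuous.

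\subsection{Main results}

Our first result gives the Lenz formula with errors that do not grow with the dimension.

\begin{theorem}\label{thm:lenz}
There is an absolute constant $C$ such that, for all $d\geq3$ and $0<Y\leq1/C$,
\begin{equation}\label{eq:main}
1-C\big(Y^{1/3}+d^{-1/2}\big)\;\leq\;\frac{e_d(Y)}{\eL(Y)}\;\leq\;1+CY^{1/3}.
\end{equation}
\end{theorem}

For each fixed $d\geq3$, the ratio in \eqref{eq:main} tends to $1$ as $Y\to0$ \cite{LY,Aaen}. Given $D$, we use this fact for $d\leq D$ and Theorem~\ref{thm:lenz} for $d>D$. Letting first $Y\to0$ and then $D\to\infty$ gives the following statement.

\begin{corollary}\label{cor:uniform}
We have
\[
\lim_{Y\to0}\ \sup_{d\geq3}\ \bigg|\frac{e_d(Y)}{\eL(Y)}-1\bigg|=0 .
\]
\end{corollary}

The second result shows that the range of $Y$ cannot be enlarged by more than a factor $d$.

\begin{theorem}\label{thm:failure}
There are infinitely many $d$ such that, at reduced density $Y=d$,
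\begin{equation}
\frac{e_d(Y)}{\eL(Y)}\leq\frac{C}{\ln\ln\ln d}.
\end{equation}
\end{theorem}

Finally, we record an elementary link to the sphere packing problem. Let $\theta_d$ be the supremum of the packing fractions of periodic sphere packings in $\R^d$, and let $Y_d^*=2^d\theta_d$. Minkowski's bound states that $Y_d^*\geq1$.

\begin{proposition}\label{prop:packing}
For $d\geq3$ and $0<Y<Y_d^*$ we have
\begin{equation}\label{eq:packing}
e_d(Y)\leq\frac{5d^4}{\ln^2(Y_d^*/Y)} .
\end{equation}
Consequently, if $\lim_{d\to\infty}e_d(Y)/\eL(Y)=1$ for every fixed $Y>0$, then $\theta_d=2^{-d+o(d)}$.
\end{proposition}

\subsubsection*{Remarks}
\begin{enumerate}
\item In the regime of Theorem~\ref{thm:lenz} the usual separation of length scales is absent. At fixed $Y$, a ball of radius $1+\ln(1/Y)/d$ already contains about one particle on average. The healing length $(\eL)^{-1/2}$ is of order $1/(d\sqrt Y)$, which is much \emph{smaller} than the diameter of a sphere.

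\item The lower bound in \cite{Aaen} follows \cite{LY} and applies Temple's inequality in cubes of side length $\ell$. The loss at the boundary of the cubes is small only if $\ell\gg d$. Temple's inequality requires the interaction energy in a cube to be smaller than the kinetic gap $\pi^2/\ell^2$. Together, these conditions force $Y\leq \ee^{-cd\ln d}$ for large $d$. Our new contribution in Theorem~\ref{thm:lenz} is the lower bound. The upper bound is the standard one \cite{Dyson,Aaen} with a suitably chosen cutoff.

\item Klartag \cite{Klartag} proved that $Y_d^*\geq cd^2$. Gargava, Gr\"obner and Simkin \cite{GGS} improved this to $Y_d^*/d^2\to\infty$. Their result and \eqref{eq:packing} show that $e_d(d^2)/\eL(d^2)\to0$ as $d\to\infty$ through all dimensions. Theorem~\ref{thm:failure} does not follow in this way, because at $Y=d$ the bound \eqref{eq:packing} would require packings far denser than any that are known.

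\item We do not determine the limit of $e_d(Y)/\eL(Y)$ as $d\to\infty$ at fixed $Y$. Theorem~\ref{thm:lenz} shows only that all limit points are $1+O(Y^{1/3})$ for small $Y$. We expect the limit to be exactly $1$ for $Y$ below some absolute constant, but we have no proof. By Proposition~\ref{prop:packing}, a proof for all fixed $Y$ would show that Minkowski's bound has the optimal exponent, which is a long-standing open question.
\end{enumerate}

\subsection{Proof strategy and organization of the article}

For the lower bound we regard $|\Psi|^2$ as a probability measure, single out one particle, and reveal the positions of the others one at a time. The Fisher information of the conditional law of the chosen particle increases with every step, and it never exceeds the energy per particle. Each increment is an exact two-body Dirichlet form with a hard core. We show that a typical increment is at least $d(d-2)v_d/V$ to leading order. Adding almost $N$ increments gives the Lenz energy.

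The relative entropy obeys a similar chain rule. It shows that, in a typical step, the conditional pair correlation is close to $1$ outside a small region. This serves as the boundary condition at infinity in the two-body problem. Conditioning to remove correlations is familiar from information-theoretic de Finetti theorems \cite{RT,BH}, and the use of Fisher informations of marginals goes back to \cite{Carlen}.

The conditional densities are not known and may be very irregular, so we have to show that their pairs cannot avoid distance $1$. Here we use positivity of a Fourier transform, as in \cite{Onsager}. The transform of the unit sphere is not positive, but its negative part is exponentially small in $d$. The corresponding fact for the ball underlies the classical results in \cite{FP,GJMPPS}.

Section~\ref{sec:one} contains the estimates for one-particle densities. The two-body problem is treated in Section~\ref{sec:two}, and Theorem~\ref{thm:lenz} is proved in Section~\ref{sec:energy}. In Section~\ref{sec:crystal} we use crystalline trial states to prove Proposition~\ref{prop:packing} and Theorem~\ref{thm:failure}.

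\section{Estimates for one-particle densities}\label{sec:one}

In this section $L>2$ and $\nu$ is a smooth probability density on $\Lambda$.

\subsection{Heat flow and high peaks}

We denote the heat kernel on $\R^d$ by $\gamma_t(z)=(4\pi t)^{-d/2}\ee^{-|z|^2/4t}$ and abbreviate
\begin{equation}
\gamma=\gamma_{t_0},\qquad t_0=0.49/d .
\end{equation}
With this choice, most of the mass of $\gamma$ lies just inside the unit sphere. The first lemma is an inequality of Donsker--Varadhan type \cite{DV}.

\begin{lemma}\label{lem:DV}
We have
\[
\int\nu\ln\frac{\nu}{\gamma*\nu}\leq \frac{I(\nu)}{d}.
\]
\end{lemma}

\begin{proof}
Let $\varepsilon>0$ and $h_t=\gamma_t*\nu+\varepsilon$. The heat equation and an integration by parts give
\[
\frac{\mathrm d}{\mathrm dt}\int\nu\ln h_t=\int\nu|\nabla\ln h_t|^2-2\int\sqrt\nu\,\nabla\sqrt\nu\cdot\nabla\ln h_t\geq-I(\nu).
\]
We integrate from $0$ to $t_0\leq1/d$ and let $\varepsilon\to0$.
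\end{proof}

Next we show that little mass can sit at points where $\nu$ is exponentially larger than its average over a unit ball.

\begin{lemma}\label{lem:peaks}
Let $d\geq d_0$ and
\[
A=\Big\{x\in\Lambda : V\nu(x)>\ee^{d/8}\ \text{ and }\ \frac{V}{v_d}\,\nu(B(x,1))\leq\ee^{d/40}\Big\}.
\]
Then $\nu(A)\leq C\big(d^{-1}+d^{-2}I(\nu)\big)$.
\end{lemma}

\begin{proof}
We write $\gamma=\gamma'+\gamma''$, where $\gamma'$ is the restriction of $\gamma$ to the shell $0.96\leq|z|^2\leq1$. Since $v_d\leq(2\pi\ee/d)^{d/2}$,
\[
v_d\,\gamma'(z)\leq\exp\Big(\frac d2\Big(1-\ln0.98-\frac{0.96}{0.98}\Big)\Big)\leq\ee^{d/40}.
\]
For $x\in A$ this implies
\begin{equation}\label{eq:typical}
\gamma'*\nu(x)\leq\ee^{d/40}\,\frac{\nu(B(x,1))}{v_d}\leq\frac{\ee^{d/20}}{V}\leq\ee^{-3d/40}\,\nu(x).
\end{equation}

Under $\gamma$, the variable $|z|^2$ is $0.98/d$ times a chi-square variable with $d$ degrees of freedom. The Chernoff bound therefore gives $\int\gamma''\leq2\ee^{-2c_1d}$ for an absolute constant $c_1>0$. Hence the set $A'=\{\gamma''*\nu>\ee^{-c_1d}\nu\}$ satisfies
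\[
\nu(A')\leq\ee^{c_1d}\int_\Lambda\gamma''*\nu\leq2\ee^{-c_1d}.
\]
On $A\setminus A'$ we have $\ln(\nu/\gamma*\nu)\geq cd$, by \eqref{eq:typical} and because $d\geq d_0$. The negative part of $\nu\ln(\nu/\gamma*\nu)$ is at most $\gamma*\nu$, whose integral is $1$. Lemma~\ref{lem:DV} thus yields $cd\,\nu(A\setminus A')\leq1+I(\nu)/d$, and the claim follows.
\end{proof}

\subsection{Pairs at distance one}

Let $\sigma$ be the uniform probability measure on the unit sphere in $\R^d$.

\begin{lemma}\label{lem:fourier}
Let $d\geq4$, and let $f$ be a measurable function on $\Lambda$ with $0\leq Vf\leq\ee^{d/8}$ and $\int f\leq1$. Then
\[
V\int f\,(\sigma*f)\geq\Big(\int f\Big)^2-C\ee^{-d/56}.
\]
\end{lemma}

\begin{proof}
With $n=d/2-1$, the Fourier transform of $\sigma$ is
\[
\hat\sigma(p)=\Gamma(n+1)\,(2/|p|)^n J_n(|p|).
\]
The Bessel function $J_n$ is positive on $(0,n]$ and is bounded by $1$ in absolute value \cite{Watson}. By Stirling's formula,
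\[
\hat\sigma(p)\geq-\Gamma(n+1)(2/n)^n\geq-3\sqrt n\,(2/\ee)^n\geq-C\ee^{-d/7}.
\]
The last step uses $\frac12\ln(\ee/2)>\frac17$. Let $\hat f(p)=\int_\Lambda f(x)\ee^{-ipx}\de x$ for $p\in(2\pi/L)\Z^d$. Parseval's identity gives
\[
V\int f\,(\sigma*f)=\sum_p\hat\sigma(p)|\hat f(p)|^2\geq\hat f(0)^2-C\ee^{-d/7}\,V\!\int f^2 .
\]
Since $V\int f^2\leq\ee^{d/8}$, this proves the lemma.
\end{proof}

\section{The two-body problem in an unknown background}\label{sec:two}

Let $\mu$ be a smooth probability density on $\Lambda\times\Lambda$ that vanishes for $|x-z|\leq1$ and whose two marginals both equal $\nu$. Let $G=\{\nu>0\}$. Note that $\mu$ vanishes outside $G\times G$. On $G\times G$ we define
\begin{equation}
\phi(x,z)=\sqrt{\frac{\mu(x,z)}{\nu(x)\nu(z)}},
\end{equation}
and we set
\begin{align}
\mathcal K(\mu)&=\frac V{v_d}\iint_{G\times G}|\nabla_x\phi(x,z)|^2\,\nu(x)\nu(z)\de x\de z,\\
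\mathcal H(\mu)&=\frac V{v_d}\iint_{G\times G}(1-\phi(x,z))^2\,\nu(x)\nu(z)\de x\de z.
\end{align}
If $\nu$ is constant and $\phi$ is the scattering solution, then $\mathcal K=d(d-2)$ in the limit $L\to\infty$. The following proposition gives almost the same value as a lower bound for general $\mu$. It takes the place of Dyson's lemma \cite{Dyson,LY}.

\begin{proposition}\label{prop:two}
Let $d\geq d_0$ and $d^{-1/2}\leq\delta\leq1/6$, and let $R>1$ satisfy $R^{\sqrt d}\geq2$ and $2R<L$. Then
\begin{equation}\label{eq:two}
\mathcal K(\mu)\geq d(d-2)-C\delta d^2-C\,\frac{R^2}{\delta^2}\,I(\nu)-C\,\frac{d}{\delta R^{2\sqrt d}}\,\mathcal H(\mu).
\end{equation}
\end{proposition}

\begin{proof}
We write $\mathcal K=\mathcal K(\mu)$, $\mathcal H=\mathcal H(\mu)$, $I=I(\nu)$, $r=|x-z|$ and $\alpha=\sqrt d$. Let $m$ be the measure $m(\mathrm dz)=(V/v_d)\nu(z)\de z$, and let $\|\cdot\|$ be the norm in $L^2(G\times G,\mathrm dx\otimes m)$. All gradients act on $x$. The proof has four steps. We construct a function $u$ from $\phi$, bound $\|\nabla u\|$ from above and from below, and compare the two bounds.

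\medskip
\textit{Step 1 (Definition of $u$):} Let $\omega=(1-\phi)_+$, and define the cutoff
\[
\zeta(r)=1\quad\text{for } r\leq1,\qquad \zeta(r)=\frac{(r^{-\alpha}-R^{-\alpha})_+}{1-R^{-\alpha}}\quad\text{for } r>1 .
\]
Since $R^{-\alpha}\leq1/2$, we have
\begin{equation}\label{eq:zeta}
|\nabla\zeta|\leq\frac{\alpha\zeta}{r}+2\alpha R^{-\alpha}.
\end{equation}
The function $W=\omega\zeta$ takes values in $[0,1]$. It equals $1$ for $r\leq1$ and vanishes for $r\geq R$. For $x\in G$ we put
\[
D(x)=\int W(x,z)^2\,m(\mathrm dz),\qquad \lambda(x)=\min\Big\{1,\sqrt{K/D(x)}\Big\},\qquad K=\frac{24R^2}{\delta},
\]
with $\lambda=1$ where $D=0$, and we define
\begin{equation}
u(x,z)=\sqrt{\nu(x)}\,\lambda(x)\,W(x,z).
\end{equation}

We have $\sqrt{\nu(z)}\,\omega(x,z)=\big(\sqrt{\nu(z)}-\sqrt{\mu(x,z)/\nu(x)}\big)_+$. Hence $x\mapsto W(x,\cdot)$ is a locally Lipschitz map from $G$ to $L^2(m)$, and $\lambda$ is locally Lipschitz on $G$. We also have $0\leq u\leq\sqrt{\nu(x)}$. For $z\in G$, the extension of $u(\cdot,z)$ by zero is therefore continuous on $\Lambda$. It belongs to $H^1(\Lambda)$ whenever its gradient on $G$ is square integrable, as one sees by approximating it with $(u-\varepsilon)_+$.

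\medskip
\textit{Step 2 (Upper bound for $\|\nabla u\|$):} The vector $\lambda(x)W(x,\cdot)$ is the radial projection of $W(x,\cdot)$ onto the ball of radius $\sqrt K$ in $L^2(m)$. In particular, its norm is at most $\sqrt K$. Moreover,
\begin{equation}\label{eq:projection}
\int|\nabla(\lambda W)|^2\de m\leq\lambda^2\int|\nabla W|^2\de m\qquad\text{for almost every } x\in G.
\end{equation}
Indeed, $\nabla\lambda=0$ almost everywhere on $\{D\leq K\}$. On $\{D>K\}$, the derivative $\partial_i(\lambda W)$ equals $\lambda$ times the component of $\partial_iW$ orthogonal to $W$.

We use \eqref{eq:zeta} and \eqref{eq:projection}, together with $|\nabla\omega|\leq|\nabla\phi|$, $\omega\leq|1-\phi|$ and $\lambda,\zeta\leq1$. This gives
\[
\|\nabla u\|\leq\sqrt{KI}+\|\sqrt{\nu(x)}\,\lambda\nabla W\|\leq\sqrt{KI}+\sqrt{\mathcal K}+\alpha\|u/r\|+2\alpha R^{-\alpha}\sqrt{\mathcal H}.
\]
The right-hand side is finite, so $u(\cdot,z)\in H^1(\Lambda)$ for $m$-almost every $z$. This function is supported in the ball of radius $R<L/2$ around $z$, and we may regard it as a function on $\R^d$. Hardy's inequality yields
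\begin{equation}\label{eq:hardy}
\|\nabla u\|^2\geq\frac{(d-2)^2}{4}\,\|u/r\|^2 .
\end{equation}
Since $2\alpha/(d-2)\leq3\delta$, we obtain
\begin{equation}\label{eq:uupper}
(1-3\delta)\|\nabla u\|\leq\sqrt{\mathcal K}+\sqrt{KI}+2\alpha R^{-\alpha}\sqrt{\mathcal H}.
\end{equation}

\medskip
\textit{Step 3 (Lower bound for $\|\nabla u\|$):} For compactly supported $w\in H^1(\R^d)$, the Cauchy--Schwarz inequality along rays and the identity $\int_1^\infty r^{1-d}\de r=1/(d-2)$ imply
\[
\int_{\R^d}|\nabla w|^2\geq d(d-2)\,v_d\int w^2\de\sigma .
\]
We apply this to $u(z+\cdot,z)$ and integrate with respect to $m$. Because $W=1$ for $r=1$, the result is
\begin{equation}\label{eq:trace}
\|\nabla u\|^2\geq d(d-2)\,V\int_G\nu\lambda^2\,(\sigma*\nu).
\end{equation}

Next we define
\[
Q(x)=\lambda(x)^2\int\frac{W(x,z)^2}{r^2}\,m(\mathrm dz),\qquad S=\{x\in G: Q(x)<24/\delta\}.
\]
If $\lambda(x)<1$, then $Q(x)\geq\lambda(x)^2D(x)/R^2=24/\delta$. Hence $\lambda=1$ on $S$. As $W^2/r^2\geq1$ for $r\leq1$, we also have, for $x\in S$ and $d\geq d_0$,
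\begin{equation}\label{eq:uncrowded}
\frac V{v_d}\,\nu(B(x,1))\leq Q(x)<24\sqrt d\leq\ee^{d/40}.
\end{equation}
Outside $S$ we use Hardy's inequality. Since $\|u/r\|^2=\int_G\nu Q$ and $(d-2)^2/4\geq d(d-2)/12$, the bound \eqref{eq:hardy} gives
\begin{equation}\label{eq:crowded}
\|\nabla u\|^2\geq d(d-2)\,\frac2\delta\,\nu(G\setminus S).
\end{equation}

Let $S'=S\cap\{V\nu\leq\ee^{d/8}\}$, and let $f$ be the restriction of $\nu$ to $S'$. We add $1-\delta$ times \eqref{eq:trace} to $\delta$ times \eqref{eq:crowded}, and then apply Lemma~\ref{lem:fourier}:
\begin{align*}
\frac{\|\nabla u\|^2}{d(d-2)}&\geq(1-\delta)\,V\int f\,(\sigma*f)+2\nu(G\setminus S)\\
&\geq\nu(S')^2+2\nu(G\setminus S)-\delta-C\ee^{-d/56}.
\end{align*}
We have $\nu(S')^2\geq1-2\nu(G\setminus S)-2\nu(S\setminus S')$, so the terms containing $\nu(G\setminus S)$ cancel. By \eqref{eq:uncrowded}, the set $S\setminus S'$ is contained in the set $A$ of Lemma~\ref{lem:peaks}. Using that lemma and $\delta\geq d^{-1/2}$, we arrive at
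\begin{equation}\label{eq:ulower}
\|\nabla u\|^2\geq d(d-2)-C\delta d^2-CI .
\end{equation}

\medskip
\textit{Step 4 (Conclusion):} We square \eqref{eq:uupper} and use $(a+b)^2\leq(1+\delta)a^2+2b^2/\delta$. This gives
\[
(1-3\delta)^2\|\nabla u\|^2\leq(1+\delta)\,\mathcal K+\frac4\delta\big(KI+4dR^{-2\alpha}\mathcal H\big).
\]
Inserting \eqref{eq:ulower} and $K=24R^2/\delta$ proves \eqref{eq:two}.
\end{proof}

\section{Bounds on the ground state energy}\label{sec:energy}

In this section we prove the two inequalities in Theorem~\ref{thm:lenz}.

\subsection{Lower bound}

Let $\Psi\in C_c^\infty(\Omega_N)$ be symmetric and normalized, and let
\[
T=\int|\nabla_1\Psi|^2
\]
be its energy per particle. We denote by $p_k$ the $k$-particle marginal of $|\Psi|^2$, with $p_0=1$. For $Z\in\Lambda^k$ with $p_k(Z)>0$ we define the conditional densities
\begin{equation}
\nu_Z(x)=\frac{p_{k+1}(x,Z)}{p_k(Z)},\qquad \mu_Z(x,z)=\frac{p_{k+2}(x,z,Z)}{p_k(Z)},
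\end{equation}
for $k\leq N-1$ and $k\leq N-2$, respectively. By the symmetry of $\Psi$, both marginals of $\mu_Z$ equal $\nu_Z$. Thus $\mu_Z$ satisfies the assumptions of Section~\ref{sec:two}. Let $\mathbb E_k$ denote the average over $Z$ with weight $p_k$, and set
\begin{equation}
I_k=\mathbb E_k\,I(\nu_Z)=\int|\nabla_1\sqrt{p_{k+1}}|^2,\qquad S_k=\mathbb E_k\int\nu_Z\ln(V\nu_Z).
\end{equation}
Both quantities are nonnegative.

\subsubsection*{The two chain rules}

\begin{lemma}\label{lem:chain}
For $0\leq k\leq N-2$ we have
\begin{equation}\label{eq:chain}
\mathbb E_k\,\mathcal K(\mu_Z)=\frac NY\,(I_{k+1}-I_k),\qquad \mathbb E_k\,\mathcal H(\mu_Z)\leq\frac NY\,(S_{k+1}-S_k).
\end{equation}
In particular, $I_0\leq I_1\leq\dots\leq I_{N-1}\leq T$.
\end{lemma}

\begin{proof}
We fix $Z$ and drop it from the notation. Since $\int\nabla_x\mu(x,z)\de z=\nabla\nu(x)$, expanding the square gives
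\begin{align*}
\iint|\nabla_x\phi|^2\,\nu(x)\nu(z)&=\iint\Big|\nabla_x\sqrt{\mu}-\sqrt\mu\,\frac{\nabla\sqrt\nu}{\sqrt\nu}(x)\Big|^2\\
&=\iint|\nabla_x\sqrt\mu|^2-I(\nu).
\end{align*}
The average of the last expression is $I_{k+1}-I_k$. As $V/v_d=N/Y$, this is the identity in \eqref{eq:chain}.

For the entropy, the definitions give
\[
S_{k+1}-S_k=\mathbb E_k\iint\phi^2\ln(\phi^2)\,\nu(x)\nu(z).
\]
We use $\phi^2\ln(\phi^2)\geq2\phi^2-2\phi=(1-\phi)^2+\phi^2-1$ and $\iint\phi^2\,\nu(x)\nu(z)=1$ to obtain the inequality in \eqref{eq:chain}. Finally, $I_{N-1}=\int|\nabla_1|\Psi||^2\leq T$.
\end{proof}

\subsubsection*{An a priori bound on the entropy}

The hard core limits how much $\nu_Z$ can concentrate on the unit scale. Concentration on shorter scales costs kinetic energy.

\begin{lemma}\label{lem:entropy}
For $L>2$ and $0\leq k\leq N-1$ we have
\[
S_k\leq\frac Td+2d+\ln\frac{N}{(N-k)Y}.
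\]
\end{lemma}

\begin{proof}
Let $P\subset\R^d$ be a set whose points have mutual distances larger than $1$. For $a\in\R^d$ and $|w|\leq1/2$ we have $|a+w|^2\leq2|a|^2+1/2$, and hence
\[
\gamma(a)\leq2^{d/2}\,\ee^{1/(16t_0)}\,\gamma_{2t_0}(a+w).
\]
We average this over $w$ in the ball of radius $1/2$, which has volume $2^{-d}v_d$. The balls of radius $1/2$ around the points of $x-P$ are disjoint, and $\int\gamma_{2t_0}=1$. Therefore
\begin{equation}\label{eq:sum}
\sum_{y\in P}\gamma(x-y)\leq\frac{2^{3d/2}\,\ee^{1/(16t_0)}}{v_d}\leq\frac{\ee^{2d}}{v_d}.
\end{equation}
Now let $P$ be the periodic extension of the positions of the $N-k$ particles that do not belong to $Z$. The conditional expectation of the left-hand side of \eqref{eq:sum}, given $Z$, equals $(N-k)\,\gamma*\nu_Z(x)$. It follows that
\[
V\,\gamma*\nu_Z\leq\frac{N\ee^{2d}}{(N-k)Y}.
\]
We combine this with Lemma~\ref{lem:DV}, average over $Z$, and use $I_k\leq T$.
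\end{proof}

\subsubsection*{Summation of the increments}

We choose
\begin{equation}
\delta=Y^{1/3}+d^{-1/2},\qquad R=(d/Y)^{1/\sqrt d},\qquad M=\lfloor(1-\delta)N\rfloor .
\end{equation}
We may assume that $d\geq d_0$ and $\delta\leq1/6$. Otherwise the lower bound in \eqref{eq:main} is trivial once $C$ is large enough. We may also assume that $T\leq d^2Y$, since otherwise $T\geq\eL(Y)$. The radius $R$ does not depend on $N$, so the condition $2R<L$ holds for large $N$.

We apply Proposition~\ref{prop:two} to $\mu_Z$, average over $Z$, and sum over $0\leq k\leq M-1$. By Lemma~\ref{lem:chain} the sums of $\mathcal K$ and $\mathcal H$ telescope. After division by $N$ we find
\begin{equation}\label{eq:summed}
\frac TY\geq\frac MN\,d(d-2)-C\delta d^2-C\,\frac{R^2}{\delta^2}\,T-C\,\frac{d}{\delta R^{2\sqrt d}}\,\frac{S_M}{Y}.
\end{equation}

It remains to estimate the last two terms. Since $Y\leq\delta^3$ and $\delta\geq d^{-1/2}$,
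\[
R^2Y=d^{2/\sqrt d}\,Y^{1-2/\sqrt d}\leq d^{2/\sqrt d}\,\delta^{3-6/\sqrt d}\leq d^{5/\sqrt d}\,\delta^3\leq C\delta^3 .
\]
Together with $T\leq d^2Y$, this bounds the third term on the right-hand side of \eqref{eq:summed} by $C\delta d^2$ in absolute value. Lemma~\ref{lem:entropy} gives
\[
S_M\leq3d+\ln\frac1{\delta Y}\leq\frac{Cd}Y .
\]
As $R^{2\sqrt d}=d^2/Y^2$, the last term in \eqref{eq:summed} is at most $C/\delta\leq C\delta d$ in absolute value. We conclude that
\[
T\geq d(d-2)\,Y\,\big(1-C\delta-N^{-1}\big).
\]
Taking the infimum over $\Psi$ and letting $N\to\infty$ proves the lower bound in \eqref{eq:main}.

\subsection{Upper bound}

We use a Jastrow trial function. Let $\kappa=Y^{1/3}\leq1/8$, and define $b>1$ by $b^{2-d}=\kappa$. Let $f$ be the radial function that vanishes for $|x|\leq1$, equals $1$ for $|x|\geq b$, and equals $(1-|x|^{2-d})/(1-\kappa)$ in between.

The inequality $n(s^{1/n}-1)\leq s$, valid for $n,s\geq1$, gives $(d-2)(b-1)\leq\kappa^{-1}$ and $(d-2)(b^2-1)\leq\kappa^{-2}$. We also have $1-f^2\leq2|x|^{2-d}$ for $1\leq|x|\leq b$, and $d\leq3(d-2)$. Hence
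\begin{align}
\varrho\int(1-f^2)&\leq Y\big(1+d(b^2-1)\big)\leq4\kappa,\label{eq:J1}\\
\varrho\int|\nabla f|^2&=\frac{\eL(Y)}{1-\kappa},\label{eq:J2}\\
\Big(\varrho\int|\nabla f|\Big)^2&=\Big(\frac{Yd(d-2)(b-1)}{1-\kappa}\Big)^2\leq\frac{3\kappa\,\eL(Y)}{(1-\kappa)^2}.\label{eq:J3}
\end{align}

For $L>2b$ let $F_n=\prod_{1\leq i<j\leq n}f(x_i-x_j)$, and let $\mathcal N_n=\|F_n\|_2^2$. The function $F_N$ is symmetric, Lipschitz, and vanishes outside $\Omega_N$, so it is an admissible trial function. From \eqref{eq:J1} and $\prod_jf_j^2\geq1-\sum_j(1-f_j^2)$ we get
\[
\mathcal N_{n+1}\geq(1-4\kappa)\,V\mathcal N_n\qquad\text{for } n<N .
\]
We expand $|\nabla_1F_N|^2$ into terms involving two and three particles. In each term we bound by $1$ all undifferentiated factors that contain one of these particles. This gives
\[
\int|\nabla_1F_N|^2\leq NV\mathcal N_{N-2}\int|\nabla f|^2+N^2V\mathcal N_{N-3}\Big(\int|\nabla f|\Big)^2 .
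\]
With \eqref{eq:J2} and \eqref{eq:J3} we obtain
\[
\frac{E(N,L)}N\leq\frac{\varrho\int|\nabla f|^2}{(1-4\kappa)^2}+\frac{\big(\varrho\int|\nabla f|\big)^2}{(1-4\kappa)^3}\leq(1+C\kappa)\,\eL(Y).
\]
This completes the proof of Theorem~\ref{thm:lenz}. \qed

\section{Crystalline trial states}\label{sec:crystal}

Let $\mathcal P\subset\R^d$ be a periodic point set whose density is strictly larger than $\varrho=Y/v_d$. Let $\mathcal C$ be a bounded open set, and suppose that points in different translates $a+\mathcal C$, $a\in\mathcal P$, are at distance larger than $1$. For large $L$, at least $N$ of these translates lie in the cube $[1,L-1]^d$. We place one particle in each of $N$ such translates and symmetrize the product state. Since the supports are disjoint, symmetrization does not change the energy. Therefore
\begin{equation}\label{eq:cell}
e_d(Y)\leq\lambda_1(\mathcal C),
\end{equation}
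where $\lambda_1(\mathcal C)$ is the lowest Dirichlet eigenvalue of $-\Delta$ on $\mathcal C$.

\subsection{Proof of Proposition~\ref{prop:packing}}

Let $1<\ell<(Y_d^*/Y)^{1/d}$. By the definition of $Y_d^*$ and scaling, there is a periodic set with density larger than $\varrho$ and minimal distance at least $\ell$. We take for $\mathcal C$ the open ball of radius $(\ell-1)/2$. The trial function $1-|x|^2$ shows that the unit ball has $\lambda_1\leq d(d+4)/2$. Hence \eqref{eq:cell} gives
\[
e_d(Y)\leq\frac{2d(d+4)}{(\ell-1)^2}\leq\frac{5d^2}{\ln^2\ell}.
\]
Letting $\ell\to(Y_d^*/Y)^{1/d}$ proves \eqref{eq:packing}.

Suppose now that $Y_d^*\geq\ee^{\beta d}$ for some $\beta>0$ and infinitely many $d$. Then \eqref{eq:packing} implies, for every fixed $Y$,
\[
\liminf_{d\to\infty}\frac{e_d(Y)}{\eL(Y)}\leq\frac{5}{\beta^2Y},
\]
which is less than $1$ for large $Y$. Together with $Y_d^*\geq1$, this proves the second assertion. \qed

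\subsection{Proof of Theorem~\ref{thm:failure}}

To prove Theorem~\ref{thm:failure} we replace the ball by a much larger polytope. We first estimate the lowest eigenvalue of a polytope and then choose a suitable lattice.

\begin{lemma}\label{lem:slabs}
Let $s>0$, and let $\mathcal C=\{x\in\R^d: |x\cdot n_j|<\ell_j \text{ for all } j\in J\}$ be bounded, where $J$ is finite, $|n_j|=1$ and $\ell_j\geq4s$. Then
\[
\lambda_1(\mathcal C)\leq\frac1{s^2}\Big(d+\sum_{j\in J}\ee^{-\ell_j^2/(8s^2)}\Big).
\]
\end{lemma}

\begin{proof}
Let $f_j(t)=\cos\big(\pi(|t|-\ell_j/2)_+/\ell_j\big)$ for $|t|\leq\ell_j$, and $f_j(t)=0$ otherwise. This function is even and log-concave. Our trial function is
\[
\psi(x)=\ee^{-|x|^2/(4s^2)}\prod_{j\in J}f_j(x\cdot n_j).
\]
It has bounded second derivatives in $\mathcal C$ and vanishes on the boundary. An integration by parts gives the Jackson--Feenberg identity \cite{JF}, $\int|\nabla\psi|^2=-\frac12\int_{\mathcal C}\psi^2\Delta\ln\psi$. If $\langle\cdot\rangle$ denotes the expectation with respect to $\psi^2/\int\psi^2$, we thus have
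\begin{equation}\label{eq:JF}
\lambda_1(\mathcal C)\leq\frac d{4s^2}+\sum_{j\in J}\frac{\pi^2}{2\ell_j^2}\,\bigg\langle\frac{\mathbf 1(|x\cdot n_j|>\ell_j/2)}{f_j(x\cdot n_j)^2}\bigg\rangle .
\end{equation}

The density of $t=x\cdot n_j$ is proportional to $\ee^{-t^2/(2s^2)}f_j(t)^2g_j(t)$, where $g_j$ is obtained by integrating the remaining factors over the directions orthogonal to $n_j$. The function $g_j$ is even, and it is log-concave by Pr\'ekopa's theorem \cite{Prekopa}. It is therefore nonincreasing in $|t|$. Hence the $j$-th expectation in \eqref{eq:JF} is at most
\[
\frac{\int_{|t|>\ell_j/2}\ee^{-t^2/(2s^2)}\de t}{\int_{|t|\leq\ell_j/2}\ee^{-t^2/(2s^2)}\de t}\leq\frac{\ee^{-\ell_j^2/(8s^2)}}{1-\ee^{-2}} .
\]
The claim follows because $\ell_j^2\geq16s^2$.
\end{proof}

The lattices we use are the cyclotomic lattices of Venkatesh \cite{Venkatesh}, in the form given by Moustrou \cite{Moustrou}. Besides a large minimal distance we need a bound on the number of short vectors, so we repeat their argument. For $a\in\R^d$ we write $h_a=d(|a|-1)$, and $\varphi$ denotes Euler's totient function.

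\begin{lemma}\label{lem:lattice}
Let $d=2\varphi(n)$, and assume that $h=\ln(n/(8d))>0$. There is a lattice $\mathcal L\subset\R^d$ of density $2d/v_d$ such that $h_a>h$ for all $a\in\mathcal L\setminus\{0\}$, and
\begin{equation}\label{eq:theta}
\sum_{a\in\mathcal L,\ 1<|a|<2}\ee^{-2h_a}\leq6d .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the ring of integers of the $n$-th cyclotomic field. With the norm given by the trace form, $\Gamma=\mathcal O^2$ is a lattice in $\R^d$. The $n$-th roots of unity act on it by isometries, and the action on nonzero vectors is free.

Let $\mathfrak p$ be a prime ideal of norm $q$. We choose one of the $q+1$ lines in $\Gamma/\mathfrak p\Gamma\cong\mathbb F_q^2$ uniformly at random. Its preimage in $\Gamma$ is an $\mathcal O$-submodule of index $q$, and it contains each vector of $\Gamma\setminus\mathfrak p\Gamma$ with probability $1/(q+1)$. Let $\mathcal L$ be this preimage, rescaled to have density $2d/v_d$. At fixed $n$, the scaling factor is proportional to $q^{-1/d}$.

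A nonzero element of $\mathfrak p$ has algebraic norm at least $q$. By the inequality of arithmetic and geometric means, nonzero vectors of $\mathfrak p\Gamma$ therefore have length at least $q^{2/d}$. After rescaling, they leave every bounded set as $q\to\infty$. For a compactly supported, Riemann integrable function $F$, the convergence of Riemann sums now gives
\[
\lim_{q\to\infty}\mathbb E\sum_{a\in\mathcal L\setminus\{0\}}F(a)=\frac{2d}{v_d}\int_{\R^d}F .
\]

We apply this twice. The expected number of nonzero vectors with $h_a\leq h$ tends to $2d(1+h/d)^d\leq2d\,\ee^h=n/4$. The number of such vectors is always a multiple of $n$. For large $q$ it is therefore nonzero with probability less than $1/3$. The expectation of the sum in \eqref{eq:theta} tends to
\[
2d\int_0^d(1+t/d)^{d-1}\,\ee^{-2t}\de t\leq2d .
\]
By Markov's inequality, \eqref{eq:theta} fails with probability less than $1/2$ for large $q$. Hence some $\mathcal L$ has both properties.
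\end{proof}

\subsubsection*{Choice of the cell and the final estimate}

Let $n$ be the product of the first $k$ primes, and let $d=2\varphi(n)$. By Mertens' theorem, $n/d$ is of the order $\ln\ln d$ as $k\to\infty$. For large $k$, the number $h$ in Lemma~\ref{lem:lattice} therefore satisfies
\begin{equation}\label{eq:h}
1\leq\tfrac12\ln\ln\ln d\leq h\leq d .
\end{equation}
Let $\mathcal L$ be the lattice from that lemma. Its density is larger than $\varrho=Y/v_d$ for $Y=d$. We define $\mathcal C$ as the set of all $x\in\R^d$ with
\begin{align*}
|x_i|&<\frac1{2\sqrt d}&&\text{for } 1\leq i\leq d,\\
\Big|x\cdot\frac a{|a|}\Big|&<\frac{h_a}{4d}=\frac{|a|-1}{4}&&\text{for } a\in\mathcal L \text{ with } 1<|a|<2 .
\end{align*}

We check that different translates of $\mathcal C$ are separated. Let $x,x'\in\mathcal C$ and $a\in\mathcal L\setminus\{0\}$. If $|a|\geq2$, then $|a+x-x'|>1$ because $|x|,|x'|<1/2$. Otherwise $1<|a|<2$, and
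\[
|a+x-x'|^2\geq|a|^2+2a\cdot(x-x')>|a|^2-|a|(|a|-1)=|a|>1 .
\]
Thus \eqref{eq:cell} applies.

We use Lemma~\ref{lem:slabs} with $s^2=h/(256d^2)$. For the $d$ coordinate constraints, $\ell_j^2/(8s^2)=8d/h\geq8$. For the constraint belonging to $a$, we have $\ell_j^2/(8s^2)=2h_a^2/h\geq2h_a\geq2$. In particular, $\ell_j\geq4s$ in all cases. With \eqref{eq:theta} we obtain
\[
e_d(d)\leq\lambda_1(\mathcal C)\leq\frac{256d^2}{h}\,(d+d+6d)=\frac{2048\,d^3}{h}.
\]
Since $\eL(d)\geq d^3/3$, this bound and \eqref{eq:h} prove Theorem~\ref{thm:failure}. \qed

\begin{thebibliography}{99}

\bibitem{Aaen} A.~Aaen, \emph{The ground state energy of a dilute Bose gas in dimension $n>3$}, arXiv:1401.5960 (2014).

\bibitem{BBCOS} G.~Basti, M.~Brooks, S.~Cenatiempo, A.~Olgiati, B.~Schlein, \emph{The Lee--Huang--Yang energy for a dilute gas of hard spheres: an upper bound}, arXiv:2603.13084 (2026).

\bibitem{BH} F.~G.~S.~L.~Brand\~ao, A.~W.~Harrow, \emph{Quantum de Finetti theorems under local measurements with applications}, Commun. Math. Phys. \textbf{353}, 469--506 (2017).

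\bibitem{Carlen} E.~A.~Carlen, \emph{Superadditivity of Fisher's information and logarithmic Sobolev inequalities}, J. Funct. Anal. \textbf{101}, 194--211 (1991).

\bibitem{DV} M.~D.~Donsker, S.~R.~S.~Varadhan, \emph{Asymptotic evaluation of certain Markov process expectations for large time, I}, Comm. Pure Appl. Math. \textbf{28}, 1--47 (1975).

\bibitem{Dyson} F.~J.~Dyson, \emph{Ground-state energy of a hard-sphere gas}, Phys. Rev. \textbf{106}, 20--26 (1957).

\bibitem{FS} S.~Fournais, J.~P.~Solovej, \emph{The energy of dilute Bose gases II: the general case}, Invent. Math. \textbf{232}, 863--994 (2023).

\bibitem{FP} H.~L.~Frisch, J.~K.~Percus, \emph{High dimensionality as an organizing device for classical fluids}, Phys. Rev. E \textbf{60}, 2942--2948 (1999).

\bibitem{FRW} H.~L.~Frisch, N.~Rivier, D.~Wyler, \emph{Classical hard-sphere fluid in infinitely many dimensions}, Phys. Rev. Lett. \textbf{54}, 2061--2063 (1985).

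\bibitem{GGS} N.~Gargava, M.~Gr\"obner, M.~Simkin, \emph{A cyclotomic gluing construction for lattice sphere packings}, arXiv:2610.12619 (2026).

\bibitem{GJMPPS} A.~G\"obel, M.~Jenssen, M.~Michelen, M.~Pappik, W.~Perkins, L.~Schiller, \emph{Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps}, arXiv:2606.28009 (2026).

\bibitem{JF} H.~W.~Jackson, E.~Feenberg, \emph{Perturbation method for low states of a many-particle boson system}, Ann. Phys. \textbf{15}, 266--295 (1961).

\bibitem{Klartag} B.~Klartag, \emph{Lattice packing of spheres in high dimensions using a stochastically evolving ellipsoid}, arXiv:2504.05042 (2025).

\bibitem{Lenz} W.~Lenz, \emph{Die Wellenfunktion und Geschwindigkeitsverteilung des entarteten Gases}, Z. Phys. \textbf{56}, 778--789 (1929).

\bibitem{LSSY} E.~H.~Lieb, R.~Seiringer, J.~P.~Solovej, J.~Yngvason, \emph{The Mathematics of the Bose Gas and its Condensation}, Birkh\"auser, Basel (2005).

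\bibitem{LY} E.~H.~Lieb, J.~Yngvason, \emph{Ground state energy of the low density Bose gas}, Phys. Rev. Lett. \textbf{80}, 2504--2507 (1998).

\bibitem{Moustrou} P.~Moustrou, \emph{On the density of cyclotomic lattices constructed from codes}, Int. J. Number Theory \textbf{13}, 1261--1274 (2017).

\bibitem{Onsager} L.~Onsager, \emph{Electrostatic interaction of molecules}, J. Phys. Chem. \textbf{43}, 189--196 (1939).

\bibitem{PZ} G.~Parisi, F.~Zamponi, \emph{Mean-field theory of hard sphere glasses and jamming}, Rev. Mod. Phys. \textbf{82}, 789--845 (2010).

\bibitem{Prekopa} A.~Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) \textbf{34}, 335--343 (1973).

\bibitem{RT} P.~Raghavendra, N.~Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, Proc. 23rd ACM--SIAM Symposium on Discrete Algorithms, 373--387 (2012).

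\bibitem{Venkatesh} A.~Venkatesh, \emph{A note on sphere packings in high dimension}, Int. Math. Res. Not. \textbf{2013}, 1628--1642.

\bibitem{Watson} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press (1944).

\bibitem{Winer} M.~Winer, C.~L.~Baldwin, R.~Barney, V.~Galitski, B.~Swingle, \emph{The glass transition of quantum hard spheres in high dimensions}, arXiv:2311.04968 (2023).

\end{thebibliography}

\end{document}
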